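\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{\mathbf{R}}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[The Tensor Rank of Odd Ring States]{The Tensor Ranks of the Five- and Seven-Qubit Ring States are Six and Twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the graph states of the $5$-cycle and the $7$-cycle have tensor ranks exactly $6$ and $12$ over $\CC$. For the cycle of length $2n+1\geq 5$, we raise the known lower bound $2^n+1$ to $\frac43\cdot 2^n$, and asymptotically to $(\frac{15}{11}-o(1))2^n$. The known upper bound is $\frac32\cdot 2^n$.
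\end{abstract}

\maketitle

\section{Introduction}

The \emph{tensor rank} $\rk(T)$ of a tensor $T\in V_0\otimes\cdots\otimes V_{N-1}$ is the least number of product vectors $u_0\otimes\cdots\otimes u_{N-1}$ whose sum is $T$. When $T$ is the state of a quantum system, $\log_2\rk(T)$ is the \emph{Schmidt measure} of entanglement introduced by Eisert--Briegel \cite{EB}. Dividing the factors into two groups turns $T$ into a matrix, called a \emph{flattening}, whose rank bounds $\rk(T)$ from below. For tensors with many factors, it is difficult to do substantially better than this bound.

We study the \emph{ring state}
\begin{equation}\label{eqRing}
\psi_N=\sum_{x\in\{0,1\}^N}(-1)^{x_0x_1+x_1x_2+\cdots+x_{N-1}x_0}\,e_{x_0}\otimes\cdots\otimes e_{x_{N-1}}\in(\CC^2)^{\otimes N},
\end{equation}
which is the graph state of the $N$-cycle. Graph states are the basic resources of measurement-based quantum computation and of stabilizer codes. For instance, $\psi_5$ underlies the five-qubit error correcting code.

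The problem of computing their ranks goes back to Hein--Eisert--Briegel \cite{HEB}; see also \cite{CLMP}. They showed that flattenings give the exact rank for trees and for even cycles. Odd cycles are the basic family for which their bounds do not meet: they obtained $2^n\leq\rk(\psi_{2n+1})\leq 2^{n+1}$. Schatzki--Ma--Solomonik--Chitambar \cite[Theorem II.1]{SMSC} improved this to
\begin{equation}\label{eqKnown}
2^n+1\leq\rk(\psi_{2n+1})\leq 3\cdot 2^{n-1}\qquad(n\geq2).
\end{equation}
To our knowledge, these are the best bounds available. They give $5\leq\rk(\psi_5)\leq6$ and $9\leq\rk(\psi_7)\leq12$, and they leave open whether the flattening bound $2^n$ is asymptotically sharp.

Our approach uses the symmetries of $\psi_{2n+1}$ to constrain a hypothetical short decomposition. After singling out one qubit and dividing the others into two suitable groups, the state becomes a matrix pencil, which its symmetries diagonalize. We refine the classical lower bound for pencils of Grigoriev \cite{Gri} and Ja'Ja' \cite{JaJa}. The refinement shows that a decomposition with fewer than $3\cdot2^{n-1}$ terms must have many terms whose factors are eigenvectors of prescribed Pauli matrices. Different groupings prescribe different Pauli matrices, and there are not enough terms to meet all these demands.

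This determines the rank in the first two open cases.

\begin{thm}\label{ThmMain}
Over any subfield of $\CC$, we have $\rk(\psi_5)=6$ and $\rk(\psi_7)=12$.
\end{thm}

For longer cycles, we do not determine the exact rank over $\CC$. We show that it exceeds the flattening bound by a constant factor, and that the upper bound in \eqref{eqKnown} is optimal up to a factor $9/8$.

\begin{thm}\label{ThmGeneral}
For $n\geq3$, we have
\[
\rk(\psi_{2n+1})\geq\frac{60(n-1)}{44n-41}\cdot2^n.
\]
Consequently, $\frac43\cdot2^n\leq\rk(\psi_{2n+1})\leq\frac32\cdot2^n$ for all $n\geq2$.
\end{thm}

Section \ref{Sect:Prelim} recalls the symmetries of ring states and derives a list of tests that every decomposition has to pass. In Section \ref{Sect:Proof}, we find the groupings to which these tests apply and prove both theorems. We close with a question and a remark on the real rank.

\section{Preliminaries}\label{Sect:Prelim}

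Unless another field is specified, we work over $\CC$. Our notation is as follows:
\begin{itemize}
\item $n\geq2$, $N=2n+1$, $d=2^{n-1}$ and $\psi=\psi_N$;
\item $\ZZ_N=\{0,1,\dots,2n\}$ : the vertices of the cycle, with $i$ adjacent to $i\pm1$;
\item $V_i=\CC^2$ with basis $e_0,e_1$, and $V_S=\bigotimes_{i\in S}V_i$ for $S\subset\ZZ_N$;
\item $X=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, $Z=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$ and $Y=\sqrt{-1}\,XZ$ : the Pauli matrices;
\item $\sigma_i$ : the matrix $\sigma\in\{X,Y,Z\}$ acting on the factor $V_i$;
\item $\langle\ \cdot\ \rangle$ : the linear span.
\end{itemize}

\subsection{Ring States}\label{SubSect:Ring}

A \emph{Pauli string} is, up to sign, a tensor product of Pauli matrices and identity matrices. Its \emph{support} is the set of vertices carrying a Pauli matrix. A Pauli string with nonempty support is an involution of trace zero, so its two eigenspaces have the same dimension.

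The operators $K_i=Z_{i-1}X_iZ_{i+1}$ are commuting involutions. They fix $\psi$, because changing $x_i$ multiplies the coefficient in \eqref{eqRing} by $(-1)^{x_{i-1}+x_{i+1}}$. For $I\subset\ZZ_N$, let $\partial I$ be the set of vertices having exactly one neighbor in $I$. Then $K_I=\prod_{i\in I}K_i$ fixes $\psi$, and
\begin{equation}\label{eqKI}
K_I=\pm\prod_{i\in I\setminus\partial I}X_i\prod_{i\in I\cap\partial I}Y_i\prod_{i\in\partial I\setminus I}Z_i.
\end{equation}

\begin{dfn}[Full set]
A subset $S\subset\ZZ_N$ is \emph{full} if the flattening $V_S^*\to V_{\ZZ_N\setminus S}$ of $\psi$ is injective.
\end{dfn}

\begin{lem}\label{LemFull}
If $S\subset\{1,\dots,2n-1\}$ contains at most one pair of adjacent vertices, then $S$ is full.
\end{lem}

\begin{proof}
We use the description of flattenings in \cite{HEB}. Let $\Gamma$ be the adjacency matrix between $S$ and its complement, over $\mathbb{F}_2$. After changing the signs of some rows and columns, the flattening has entries $(-1)^{x^t\Gamma y}$. Distinct characters are linearly independent, so $S$ is full if the rows of $\Gamma$ are independent.

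A dependence among these rows is a nonempty $I\subset S$ with $\partial I\subset S$. Put $i=\min I$ and $j=\max I$. Since $0,2n\notin I$, both $i-1$ and $j+1$ belong to $\partial I$. Thus $S$ contains two different adjacent pairs $\{i-1,i\}$ and $\{j,j+1\}$, a contradiction.
\end{proof}

\begin{rem}\label{RmkUpper}
The upper bound of \cite{SMSC} holds over the integers. Substitute $(-1)^{x_{2n}x_0}=1-2x_{2n}x_0$ in \eqref{eqRing}, which splits $\psi$ into two sums. In the first, fixing $x_1,x_3,\dots,x_{2n-1}$ leaves a product vector. In the second, $x_0=x_{2n}=1$, and fixing $x_2,x_4,\dots,x_{2n-2}$ leaves a product vector. This gives $2^n+2^{n-1}=3d$ terms.
\end{rem}

\subsection{Splittings and Matrix Pencils}\label{SubSect:Pencil}

\begin{dfn}[Splitting]
Let $c\in\ZZ_N$ and $\sigma\in\{X,Y,Z\}$. A \emph{splitting of type $\sigma$ at $c$} consists of a partition $\ZZ_N=\{c\}\sqcup S\sqcup S'$ and Pauli strings $g$ on $V_S$ and $g'$ on $V_{S'}$ with nonempty supports, such that $|S|=|S'|=n$, the set $S$ is full, and
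\[
\sigma_c\,g\,\psi=\sigma_c\,g'\psi=\psi.
\]
\end{dfn}

Given a splitting, let $A_\pm\subset A=V_S$ and $B_\pm\subset B=V_{S'}$ be the $(\pm1)$-eigenspaces of $g$ and $g'$. Each of them has dimension $d$. Choose nonzero $v_\pm\in V_c$ with $\sigma v_\pm=\pm v_\pm$. The two symmetries imply
\begin{equation}\label{eqPencil}
\psi=v_+\otimes M_++v_-\otimes M_-,\qquad M_\pm\in A_\pm\otimes B_\pm.
\end{equation}
As $S$ is full, both matrices $M_+$ and $M_-$ have rank $d$.

Regarded as a tensor of order three, \eqref{eqPencil} has rank only $2d$. However, its decompositions with fewer than $3d$ terms are very special.

\begin{pro}\label{PropPencil}
Suppose that $\psi=\sum_{p=1}^r v_p\otimes a_p\otimes b_p$ with nonzero $v_p\in V_c$, $a_p\in A$ and $b_p\in B$. Fix a sign $\varepsilon$, and put
\[
P=\{p~|~v_p\in\langle v_\varepsilon\rangle\},\qquad U=\langle a_p~|~p\in P\rangle,\qquad W=\langle b_p~|~p\in P\rangle.
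\]
Then
\[
3d-r\leq\dim(U\cap A_\varepsilon)+\dim(W\cap B_\varepsilon)-|P|.
\]
\end{pro}

\begin{proof}
By symmetry, assume $\varepsilon=+$. Let $Q$ be the complement of $P$. After rescaling, $v_p=v_+$ for $p\in P$ and $v_p=t_pv_++v_-$ for $p\in Q$. Comparing with \eqref{eqPencil}, we get
\[
M_-=\sum_{p\in Q}a_p\otimes b_p,\qquad
M_+=\sum_{p\in Q}t_p\,a_p\otimes b_p+\sum_{p\in P}a_p\otimes b_p.
\]
If $f\in A^*$ annihilates $a_p$ for all $p\in Q$, then $f(M_-)=0$ and $f(M_+)\in W\cap B_+$. Since $S$ is full, such an $f$ is determined by $f(M_+)$. Hence
\[
\alpha:=\dim\langle a_p~|~p\in Q\rangle\geq2d-\dim(W\cap B_+).
\]
Because $M_\pm$ have rank $d$, the same argument applies to $B$ and gives
\[
\beta:=\dim\langle b_p~|~p\in Q\rangle\geq2d-\dim(U\cap A_+).
\]
The matrix $M_-$ is a composition $A^*\to\CC^Q\to B$ of maps of ranks $\alpha$ and $\beta$. Sylvester's rank inequality yields $d=\rank M_-\geq\alpha+\beta-|Q|$. Substituting $|Q|=r-|P|$ proves the claim.
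\end{proof}

To bound the two intersections, we use the fact that $a_p$ and $b_p$ factor further.

\begin{lem}\label{LemTwoThirds}
Let $u_+,u_-$ be a basis of $\CC^2$, let $F=F_+\oplus F_-$ be a vector space, and put
\[
E=(u_+\otimes F_+)\oplus(u_-\otimes F_-)\subset\CC^2\otimes F.
\]
Let $U$ be spanned by $\ell$ nonzero vectors $u_p\otimes f_p$, and let $s$ be the number of indices $p$ for which $u_p$ is proportional to $u_+$ or $u_-$. Then
\[
3\dim(U\cap E)\leq2\ell+s.
\]
\end{lem}

\begin{proof}
Discarding one of the $s$ exceptional vectors lowers the right side by $3$ and the left side by at most $3$. We may therefore assume that $s=0$, and write $u_p=u_++t_pu_-$ with $t_p\neq0$. Write also $f_p=f_p^++f_p^-$ with $f_p^\pm\in F_\pm$, and let $h_\pm$ be the dimension of the span of the vectors $f_p^\pm$. We have
\[
u_p\otimes f_p=(u_+\otimes f_p^++t_pu_-\otimes f_p^-)+(t_pu_-\otimes f_p^++u_+\otimes f_p^-).
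\]
The first summand lies in $E$, and the second lies in the complement $E'=(u_-\otimes F_+)\oplus(u_+\otimes F_-)$.

Put $k=\dim(U\cap E)$, and let $h$ be the dimension of the projection of $U$ to $E'$. Then $k+h=\dim U\leq\ell$. Since every $t_p$ is nonzero, $h\geq\max(h_+,h_-)$. The projection of $U$ to $E$ contains $U\cap E$ and has dimension at most $h_++h_-$. Thus $k\leq2h\leq2(\ell-k)$.
\end{proof}

\subsection{Rank Criterion}\label{SubSect:Criterion}

Consider a decomposition into nonzero product vectors
\begin{equation}\label{eqDecomp}
\psi=\sum_{p=1}^r u_{p,0}\otimes\cdots\otimes u_{p,2n},
\end{equation}
and put $\delta=3d-r$. No two Pauli matrices have a common eigenvector. We say that the term $p$ has \emph{letter} $\sigma$ at the vertex $i$ if $u_{p,i}$ is an eigenvector of $\sigma$. A term then has at most one letter at each vertex. For each $c$, the six sets
\[
P(c,\sigma,\varepsilon)=\{p~|~\sigma u_{p,c}=\varepsilon u_{p,c}\},\qquad\sigma\in\{X,Y,Z\},\quad\varepsilon=\pm1,
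\]
are pairwise disjoint.

The term $p$ \emph{matches} a Pauli string $g$ at a vertex $i$ of its support if its letter at $i$ is the factor of $g$ at $i$. It \emph{matches $g$} if this holds on the whole support.

\begin{pro}\label{PropTests}
Let $(S,S',g,g')$ be a splitting of type $\sigma$ at $c$, and let $P=P(c,\sigma,\varepsilon)$. Then the following hold.
\begin{itemize}
\item[(i)] $|P|\geq\delta$.
\item[(ii)] If $\delta\geq1$ and $|P|=1$, then the term in $P$ matches both $g$ and $g'$.
\item[(iii)] If $\delta\geq1$ and $|P|=2$, then both terms in $P$ match $g$, or both match $g'$.
\item[(iv)] Let $a$ and $a'$ be vertices in the supports of $g$ and $g'$, respectively. If $s$ terms of $P$ match $g$ at $a$, and $s'$ terms of $P$ match $g'$ at $a'$, then
\[
3\delta\leq|P|+s+s'.
\]
\end{itemize}
\end{pro}

\begin{proof}
Group the factors of \eqref{eqDecomp} according to the splitting. In the notation of Proposition \ref{PropPencil}, put $k=\dim(U\cap A_\varepsilon)$ and $k'=\dim(W\cap B_\varepsilon)$. Then
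\begin{equation}\label{eqKey}
\delta+|P|\leq k+k',\qquad k\leq|P|,\qquad k'\leq|P|,
\end{equation}
which gives (i).

If $k=|P|$, then $U\subset A_\varepsilon$, so the product vector $a_p$ is an eigenvector of $g$ for every $p\in P$. The factors of a nonzero product vector are unique up to scalars, and hence every term of $P$ matches $g$. The same holds for $k'$ and $g'$. In case (ii), \eqref{eqKey} forces $k=k'=1$. In case (iii), it forces $k=2$ or $k'=2$.

For (iv), write $\varepsilon g=\rho_a\otimes g_0$, where $\rho$ is a Pauli matrix and $g_0$ is a Pauli string on $F=V_{S\setminus\{a\}}$. Let $u_\pm$ be eigenvectors of $\rho$, and let $F_\pm$ be the eigenspaces of $g_0$, for the eigenvalues $\pm1$. Then $A_\varepsilon$ is the space $E$ of Lemma \ref{LemTwoThirds}, so $3k\leq2|P|+s$. Likewise $3k'\leq2|P|+s'$, and (iv) follows from \eqref{eqKey}.
\end{proof}

\section{Proofs of Theorems \ref{ThmMain} and \ref{ThmGeneral} and some remarks}\label{Sect:Proof}

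By Remark \ref{RmkUpper}, only the lower bounds over $\CC$ remain to be proved. We fix a decomposition \eqref{eqDecomp}. Section \ref{SubSect:Splittings} lists splittings of all three types. We apply tests (i)--(iii) of Proposition \ref{PropTests} in Section \ref{SubSect:Small}, and we average test (iv) around the cycle in Section \ref{SubSect:Average}.

\subsection{Finding Splittings}\label{SubSect:Splittings}

Since $\psi$ is invariant under rotation, it is enough to describe splittings at $c=0$. Let $O=\{1,3,\dots,2n-1\}$. In the following list, $S'$ is the complement of $S\cup\{0\}$, the strings are given up to sign, and the indices in a run of $X$'s increase by two.

\begin{itemize}
\item[(S1)] Type $Y$, with $S=O$:
\[
g=Y_1X_3\cdots X_{2n-1},\qquad g'=X_2\cdots X_{2n-2}Y_{2n}.
\]
\item[(S2$_j$)] Type $Z$, for $1\leq j\leq n-1$, with $S=(O\setminus\{2j+1\})\cup\{2j\}$:
\[
g=X_1\cdots X_{2j-1}Z_{2j},\qquad g'=Z_{2j+1}X_{2j+2}\cdots X_{2n}.
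\]
\item[(S3$_j$)] Type $X$, for $1\leq j\leq n-2$, with $S=(O\setminus\{2j+1\})\cup\{2j+2\}$:
\[
g=Z_1Z_{2j+2}X_{2j+3}\cdots X_{2n-1},\qquad g'=X_2\cdots X_{2j}Z_{2j+1}Z_{2n}.
\]
\item[(S4)] Type $X$, with $S=\{2,4,\dots,2n-2\}\cup\{2n-1\}$:
\[
g=X_2\cdots X_{2n-4}Y_{2n-2}Y_{2n-1},\qquad g'=Z_1Z_{2n}.
\]
Here the run of $X$'s is empty when $n=2$.
\end{itemize}

In each case $|S|=n$, and $S$ is full by Lemma \ref{LemFull}. The strings $g$ and $g'$ are supported in $S$ and $S'$, respectively. By \eqref{eqKI}, each of $\sigma_0g$ and $\sigma_0g'$ equals $\pm K_I$, where $I$ is the set of vertices at which it carries $X$ or $Y$. With the appropriate signs, these data are therefore splittings.

\subsection{Tests for $\psi_5$ and $\psi_7$}\label{SubSect:Small}

Let $n=2$, and suppose that $r\leq5$, so that $\delta\geq1$. There are splittings of all three types at $0$. By test (i), the six disjoint sets $P(0,\sigma,\varepsilon)$ are all nonempty, which is impossible. Hence $\rk(\psi_5)=6$.

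Now let $n=3$, and suppose that $r\leq11$, so that again $\delta\geq1$. The splittings at $0$ are as follows.
\[
\begin{array}{c|c|l|l}
 &\text{type}&g&g'\\ \hline
\text{(S1)}&Y&Y_1X_3X_5&X_2X_4Y_6\\
\text{(S2$_1$)}&Z&X_1Z_2&Z_3X_4X_6\\
\text{(S2$_2$)}&Z&X_1X_3Z_4&Z_5X_6\\
\text{(S3$_1$)}&X&Z_1Z_4X_5&X_2Z_3Z_6\\
\text{(S4)}&X&X_2Y_4Y_5&Z_1Z_6
\end{array}
\]
All the sets $P(c,\sigma,\varepsilon)$ are nonempty by test (i). If $P(0,Z,\varepsilon)$ had only one term, then test (ii) for (S2$_1$) and (S2$_2$) would give it both letters $Z$ and $X$ at the vertex $3$. If $P(0,X,\varepsilon)$ had only one term, then (S3$_1$) and (S4) would give it both letters $Z$ and $Y$ at the vertex $4$. After rotating, we obtain
\begin{equation}\label{eqAtLeastTwo}
|P(c,X,\varepsilon)|\geq2\quad\text{and}\quad|P(c,Z,\varepsilon)|\geq2\qquad\text{for all $c$ and $\varepsilon$.}
\end{equation}

As $r\leq11$, for every $c$ one of the two sets $P(c,Y,\pm1)$ consists of a single term $p_c$. By test (ii) for (S1), this term has letter $Y$ at $c-1,c,c+1$ and letter $X$ at the other four vertices. Thus $p_0,\dots,p_6$ are distinct, and none of them has the letter $Z$ anywhere.

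At most four terms remain. By \eqref{eqAtLeastTwo}, there are exactly four, they have letter $Z$ at every vertex, and $P(0,Z,1)$ consists of two of them. Test (iii) for (S2$_1$) now requires these two terms to match $X_1Z_2$ or $Z_3X_4X_6$. This is a contradiction, so $\rk(\psi_7)=12$, and Theorem \ref{ThmMain} is proved.

\subsection{The Averaged Test}\label{SubSect:Average}

Let $n\geq3$ and put $m=n-1$. Denote by $x_p$, $y_p$ and $z_p$ the numbers of vertices at which the term $p$ has letter $X$, $Y$ and $Z$. Then $x_p+y_p+z_p\leq N$.

For each type $\sigma$, we make $m$ choices of a splitting at $0$ and a pair $(a,a')$ for test (iv):
\begin{itemize}
\item for $\sigma=Y$, the pairs $(2j+1,2j)$ in (S1), where $1\leq j\leq n-1$;
\item for $\sigma=Z$, the pair $(2j-1,2j+2)$ in (S2$_j$), where $1\leq j\leq n-1$;
\item for $\sigma=X$, the pair $(2j+2,2j+1)$ in (S3$_j$), where $1\leq j\leq n-2$, and the pair $(1,2n)$ in (S3$_1$).
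\end{itemize}
Within each type, the $2m$ chosen vertices are distinct, and the strings carry the same Pauli matrix $\rho$ at all of them. We have $\rho=X$ when $\sigma$ is $Y$ or $Z$, and $\rho=Z$ when $\sigma=X$.

Fix $\sigma$, and add up test (iv) over the $m$ choices, the two signs and the $N$ rotations. The left sides add up to $6\delta mN$. Each occurrence of the letter $\sigma$ in a term contributes $m$ to the sum of the numbers $|P|$. Since the chosen vertices are distinct, each pair consisting of an occurrence of $\sigma$ and an occurrence of $\rho$ in the same term contributes at most $1$ to the sum of the numbers $s+s'$. Therefore
\begin{align}
6\delta mN&\leq\sum_p x_p(m+z_p),\label{eqX}\\
6\delta mN&\leq\sum_p z_p(m+x_p),\label{eqZ}\\
6\delta mN&\leq\sum_p y_p(m+x_p).\label{eqY}
\end{align}
Adding \eqref{eqX}, \eqref{eqZ} and $\frac43$ times \eqref{eqY} gives
\begin{equation}\label{eqSum}
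20\delta mN\leq\sum_p\Big(m(x_p+y_p+z_p)+2x_pz_p+\frac{m+4x_p}{3}\,y_p\Big).
\end{equation}
For nonnegative $x,y,z$ with $x+y+z\leq N$, the inequalities $x(N-x)\leq N^2/4$ and $m\leq N/2$ imply
\begin{align*}
2xz+\frac{m+4x}{3}\,y
&\leq(N-x)\max\Big(2x,\frac{m+4x}{3}\Big)\\
&\leq\max\Big(\frac{N^2}{2},\frac{mN+N^2}{3}\Big)=\frac{N^2}{2}.
\end{align*}
So each summand in \eqref{eqSum} is at most $mN+N^2/2$, and
\[
\delta\leq\frac{2m+N}{40m}\,r=\frac{4n-1}{40(n-1)}\,r.
\]
It follows that
\[
3\cdot2^{n-1}=r+\delta\leq\frac{44n-41}{40(n-1)}\,r,
\]
which is the first assertion of Theorem \ref{ThmGeneral}. The coefficient $60(n-1)/(44n-41)$ is at least $4/3$ for $n\geq4$, and it tends to $15/11$. The cases $n=2,3$ of the second assertion follow from Theorem \ref{ThmMain}. This completes the proof.

\subsection{Final remarks}\label{SubSect:Final}

The decomposition in Remark \ref{RmkUpper} is minimal for $n=2$ and $n=3$, which suggests the following problem.

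\begin{question}\label{Quest}
Is $\rk(\psi_{2n+1})=3\cdot2^{n-1}$ over $\CC$ for every $n\geq2$?
\end{question}

In the first remaining case, Theorem \ref{ThmGeneral} gives
\[
22\leq\rk(\psi_9)\leq24.
\]
Our tests distinguish exact eigenvectors from nearby vectors, so they do not yield lower bounds on the border rank.

\begin{rem}
Over a subfield of $\CC$ that does not contain $\sqrt{-1}$, such as $\mathbb{R}$, the analogue of Question \ref{Quest} has a positive answer. The eigenvectors of $Y$ are proportional to $e_0\pm\sqrt{-1}\,e_1$, so the sets $P(0,Y,\varepsilon)$ are empty for any decomposition over such a field. Test (i) for (S1) then gives $r\geq3\cdot2^{n-1}$. This is an instance of the classical bound for pencils with no eigenvalue in the base field \cite{Gri,JaJa}. Over $\CC$, each of the pencils \eqref{eqPencil} has rank $2^n$, and the lower bounds arise only from comparing several of them.
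\end{rem}

\end{document}
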